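\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\n}{\hat{\mathcal{N}}}
\newcommand{\lin}{\mathcal{L}_\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pml}{p_{\mathrm{ML}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Perturbation Theory for Weak Measurements in Quantum Mechanics -- Sharp Conditions and Rates for the Read-Out of Quantum Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
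\maketitle

\begin{abstract}
An observable $\N$ with finite, non-degenerate spectrum is monitored by repeated non-demolition measurements, while a Hamiltonian of strength $\eps$ induces jumps between its eigenstates. The value of $\N$ is estimated on consecutive time windows of length $T$. Ballesteros, Crawford, Fraas, Fr\"ohlich and Schubnel stated that, for $T=\alpha|\log\eps|$ and large $\alpha$, the re-scaled maximum likelihood estimate converges in Skorokhod space to a Markov jump process. We determine the distance to this process, up to constant factors, for all $\eps\le1$, all $T\geq1$ and every estimator. This yields necessary and sufficient conditions for convergence, including the threshold for $T$ up to a bounded additive term. For three or more levels the maximum likelihood estimate can fail to converge for every choice of $T$. We characterise this failure and construct a corrected estimator that converges throughout the admissible range of $T$ and attains the optimal rate $\eps$. We also find the exact order of the distance between the posterior state and the estimated eigenstate.
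\end{abstract}

\section{Introduction}

In experiments such as the photon counting of \cite{guerlin}, quantum jumps are not recorded directly. The apparatus produces a long list of outcomes of measurements on probes, each of which carries little information about the system. The familiar staircase is extracted from this list by a statistical procedure, most simply by cutting the list into windows and assigning one value to each of them. Short windows are often misread, and long windows blur the jumps; see \cite{Reick} for an experimental discussion. The purpose of this paper is to determine when, and how accurately, such a procedure returns the Markov jump process predicted by perturbation theory.

We use the model of Ballesteros, Crawford, Fraas, Fr\"ohlich and Schubnel \cite{BCFFS}. Probes are measured at the times of a Poisson process. An outcome $\xi$ transforms the state $\rho$ into a multiple of $V_\xi^*\rho V_\xi$, where $V_\xi$ is a function of the observable $\N$. In between, the state evolves with a Hamiltonian $\eps H$ that does not commute with $\N$. Jumps between eigenstates of $\N$ then occur on the time scale $\eps^{-2}$. Let $\n_t$ be the maximum likelihood estimate (MLE) of $\N$ computed from the window $(t,t+T]$. The main theorem of \cite{BCFFS}, Theorem 2.3 of the arXiv version, concerns $T=\alpha|\log\eps|$ with $\alpha$ large. Part (a) asserts that the estimates on consecutive windows converge, after re-scaling of time, to a Markov chain $Y$ in Skorokhod space. Part (b) asserts that the posterior state $\rho_t$ is within mean distance $C\eps|\log\eps|^{1/2}$ of the eigenprojection $P_{\n_t}$.

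For diffusive measurements, the jump rates were computed by Bauer, Bernard and Tilloy \cite{BBT}, and convergence of the posterior state in the weaker Meyer--Zheng topology was proved by Benoist et al.\ \cite{BBCCNP}. The posterior state itself has spikes \cite{TBB,BCCNP,Sherry}, which is why one turns to windows. In classical filtering, a logarithmic scale governs the error of the optimal filter for a slowly switching chain \cite{KZ}. The result closest to a threshold is due to Bernardin, Chhaibi, Najnudel and Pellegrini \cite{BCNP}: at signal-to-noise ratio $\gamma$, the two-state Wonham smoother with lag $C\gamma^{-1}\log\gamma$ has spikes if $C<2$ and none if $C>8$. For the model of \cite{BCFFS} we know of no rate of convergence on path space and of no necessary condition.

Our main result holds under the hypotheses of \cite{BCFFS}, for an arbitrary rule that assigns an eigenvalue to a window. It says that, for the worst initial state, the Prokhorov distance between the re-scaled estimate and $Y$ is bounded above \emph{and below} by constant multiples of
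\begin{equation}\label{i:1}
\min\Big\{1,\ \eps+\eps^2T+\frac{p}{\eps^2T}+\phi\Big\}.
\end{equation}
Here $p$ is the probability of misreading a window when $\eps=0$. The number $\phi$ measures the probability that a window containing a jump from $\nu$ to $\nu'$ is assigned a \emph{third} value. Neither quantity involves the perturbed dynamics.

The second and third terms in \eqref{i:1} determine the admissible sampling times. Typically these are given by
\[
\beta T-2|\log\eps|+\tfrac32\log|\log\eps|\to+\infty,\qquad \eps^2T\to0,
\]
where $\beta$ is a Chernoff exponent. The last term has no counterpart in \cite{BCFFS}, and for the MLE it need not tend to zero. In that case part (a) of the theorem in \cite{BCFFS} is false as stated; a three-level example is given below. The gap lies in the proof of tightness, \cite[Sect.~3.4]{BCFFS}, where two jumps at adjacent grid points are set aside as negligible. The convergence of finite-dimensional distributions proved there is not affected. Spurious intermediate states caused by binning are known in the analysis of single-molecule data \cite{Bronson}. We give an exact criterion for their appearance in terms of relative entropies, and we show that a correction of the likelihood of order $\eps^2$ removes them for every $H$, without changing the threshold. The corrected estimator reaches the rate $\eps$, which no procedure can improve. Finally, the bound in part (b) is replaced by the two-sided estimate $\eps+\eps^2T+p$.

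Two questions are left open. We do not treat degenerate spectra. And if some of the relevant relative entropies are infinite, our criterion for the uncorrected MLE remains in the implicit form $\phi\to0$.

\subsection{Summary of contents}
Section \ref{sec:main} contains the definitions, the three theorems and an outline of the arguments. The proofs are given in Sect.~\ref{sec:proofs}. Two lemmas of classical statistics are proved in Appendix \ref{app:A}, and Appendix \ref{app:B} is an index of notation. Planck's constant and the rate of the probe measurements are set equal to one.

\section{Main result}\label{sec:main}
\subsection{Setup and notation}
\subsubsection{Hilbert space and operators}
Let $\N$ and $H$ be self-adjoint operators on a Hilbert space of finite dimension $d$. The eigenvalues of $\N$ are taken to be simple, and we write $S$ for its spectrum, $\ket\nu$ for its eigenvectors, $P_\nu=\ket\nu\bra\nu$ and $X_{\nu\nu'}=\bra\nu X\ket{\nu'}$. The diagonal part of a matrix $X$ is $\mathcal PX$, its operator norm is $\|X\|$, and its Hilbert--Schmidt norm is $\|X\|_2$. We write $\nu\sim\nu'$ if $\nu\ne\nu'$ and $H_{\nu\nu'}\neq0$. Sums over $\nu\sim\nu'$ run over ordered pairs.

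The letters $c,C$ denote positive constants that depend only on $H$ and on the probe measurements. In particular they do not depend on $\eps$, $T$, the initial state or the estimator. The same applies to $O(\cdot)$, and $x\asymp y$ means $cy\le x\le Cy$.

\subsubsection{Probe measurements}
The outcomes form a probability space $(\mathcal X,\mu)$. The jump operators are given by $V_\xi^*=\sum_\nu v_\nu(\xi)P_\nu$, where $f_\nu:=|v_\nu|^2$ is the density of a probability measure $\mu_\nu$ with respect to $\mu$. We set
\[
\lambda_{\nu\nu'}:=1-\int v_\nu\overline{v_{\nu'}}\,d\mu,\qquad g:=1-\max_{\nu\ne\nu'}\int\sqrt{f_\nu f_{\nu'}}\,d\mu .
\]
If the $\mu_\nu$ are distinct, then $\Re\lambda_{\nu\nu'}\ge g>0$ for $\nu\ne\nu'$. The relative entropies are $D(\nu\|\kappa):=\int\log(f_\nu/f_\kappa)\,d\mu_\nu\in[0,\infty]$. For $0\le a\le1$ and $\nu\neq\kappa$ let
\begin{equation}\label{beta}
\zeta_{\nu\kappa}(a):=\int_{\{f_\nu f_\kappa>0\}}f_\nu^{1-a}f_\kappa^{a}\,d\mu,\qquad
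\beta:=1-\max_{\nu\ne\kappa}\min_{0\le a\le1}\zeta_{\nu\kappa}(a)\ \ge g .
\end{equation}
We put $b:=0$ if, for some pair realising the maximum in \eqref{beta}, the minimum is attained at $a=0$ or $a=1$. Otherwise $b:=1/2$. The latter is always the case if the $\mu_\nu$ are mutually absolutely continuous.

\subsubsection{Time evolution}
A protocol is a sequence $(t_j,\xi_j)_{j\ge1}$ of measurement times and outcomes, and $\F_t$ is generated by the protocol up to time $t$. Under the reference measure $\P$ the $t_j$ form a Poisson process of rate one, and the $\xi_j$ are independent with law $\mu$. We write $\E[Z;E]$ for $\E[Z1_E]$. For integrable $w$ and a bounded interval $J$,
\begin{equation}\label{poisson}
\E\prod_{t_j\in J}w(\xi_j)=\exp\Big(-|J|\Big(1-\int w\,d\mu\Big)\Big).
\end{equation}
The propagator $K_{t,u}$ is defined by $K_{u,u}=\id$, by $\partial_tK_{t,u}=-i\eps HK_{t,u}$ between measurements, and by $K_{t_j,u}=V_{\xi_j}^*K_{t_j-,u}$. Let $K_t:=K_{t,0}$. Then $\E K_t^*K_t=\id$. For $E\in\F_t$ and an initial state $\rho$ we define
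\[
F(E):=\E[K_t^*K_t;E],\qquad \P^\eps_\rho(E):=\tr(\rho F(E)),\qquad \rho_t:=\frac{K_t\rho K_t^*}{\tr K_t\rho K_t^*}.
\]
The measurement times are still Poissonian under $\P_\rho^\eps$. Independence under $\P$ gives the Markov property: conditionally on $\F_t$, the protocol after time $t$ has the law $\P^\eps_{\rho_t}$. Furthermore $\E K_tXK_t^*=e^{t\lin}X$, with
\begin{equation}\label{lin}
(\lin X)_{\nu\nu'}=-i\eps[H,X]_{\nu\nu'}-\lambda_{\nu\nu'}X_{\nu\nu'} .
\end{equation}

\subsubsection{Likelihood functions and estimators}
Let $\P_\nu$ be the law of a protocol whose outcomes are drawn independently from $\mu_\nu$. Let $\P^{\nu\nu'}_s$ be the law obtained by using $\mu_\nu$ up to time $s$ and $\mu_{\nu'}$ afterwards. For $\nu\ne\nu'$ and $0\le s\le t$ we introduce the amplitudes
\[
A^{\nu\nu'}_{t,s}:=\prod_{t_j\le s}v_\nu(\xi_j)\prod_{s<t_j\le t}v_{\nu'}(\xi_j),\qquad B_t^{\nu\nu'}:=\int_0^tA^{\nu\nu'}_{t,s}\,ds .
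\]
Thus $|A_{t,s}^{\nu\nu'}|^2$ is the density of $\P_s^{\nu\nu'}$ on $\F_t$, while $B_t^{\nu\nu'}$ superposes all jump times coherently.

Fix a sampling time $T\ge1$. A \emph{window estimator} is any $\F_T$-measurable function $\n$ with values in $S$; it may depend on $\eps$. Its value on the window $(t,t+T]$ is denoted by $\n_t$. We set
\[
h:=\eps^2T,\qquad M_j:=\n_{jT},\qquad X^\eps_s:=M_{\lfloor s/h\rfloor}\quad(0\le s\le1).
\]
For the MLE, $X^\eps_s$ is the process called $\mathcal M_{\eps^{-2}s}$ in \cite{BCFFS}. To each window estimator we attach the numbers
\begin{gather}
p:=\sum_\nu\P_\nu(\n\ne\nu),\qquad \phi:=\frac1T\sum_{\nu\sim\nu'}\E\big[|B_T^{\nu\nu'}|^2;\ \n\notin\{\nu,\nu'\}\big],\notag\\
\delta:=\eps+h+\frac ph+\phi .\label{delta}
\end{gather}
The \emph{MLE} is a maximiser of $\kappa\mapsto\Lambda_\kappa$, and the \emph{corrected estimator} is a maximiser of $\kappa\mapsto\Lambda^*_\kappa$, where
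\begin{equation}\label{corrected}
\Lambda_\kappa:=\prod_{t_j\le T}f_\kappa(\xi_j),\qquad \Lambda_\kappa^*:=\Lambda_\kappa+\eps^2\sum_{\nu:\,\nu\sim\kappa}\big(|B_T^{\kappa\nu}|^2+|B_T^{\nu\kappa}|^2\big).
\end{equation}
Since $p=\E[\sum_\nu\Lambda_\nu-\Lambda_{\n}]$, the MLE minimises $p$. We call the minimum $\pml(T)$. Lemma \ref{lem:chernoff} shows that
\begin{equation}\label{pml}
\pml(T)\asymp T^{-b}e^{-\beta T}\qquad(T\ge1).
\end{equation}
An estimator is \emph{reversible} if it is invariant under $t_j\mapsto T-t_j$. This map preserves $\P$ on $\F_T$, fixes $\Lambda_\kappa$ and exchanges $B_T^{\nu\nu'}$ with $B_T^{\nu'\nu}$. Hence both of the above estimators are reversible if ties are resolved in favour of the smallest maximiser.

\subsubsection{The limiting process}
Let $Y$ be the Markov chain on $S$ with initial law $(\rho_{\nu\nu})_{\nu}$ and the symmetric generator $Q$ given by
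\[
Q(\nu,\nu')=2|H_{\nu\nu'}|^2\Re\frac1{\lambda_{\nu\nu'}}\qquad(\nu\ne\nu').
\]
For right-continuous step functions $x,y:[0,1]\to S$, let $d_{\rm S}(x,y)$ be the infimum of $\sup_s|\psi(s)-s|$ over all increasing bijections $\psi$ of $[0,1]$ with $x\circ\psi=y$, and let $d_{\rm S}(x,y)=1$ if there is none. This is the Skorokhod metric for the discrete metric on $S$. If $d_{\rm S}(x,y)\le r<1$, the two paths run through the same sequence of values, and corresponding jump times differ by at most $r$.

For a process $X$ determined by the protocol, $\dist_\rho(X)$ is the infimum of all $r>0$ for which $X$, under $\P_\rho^\eps$, can be coupled to $Y$ with $\Pr(d_{\rm S}(X,Y)>r)\le r$. This is the Prokhorov distance, and it metrises convergence in law \cite[Sects.~11.3 and 11.6]{Dudley}.

\subsection{Statement of the result}
The following hypotheses are in force throughout. The first two are those of \cite{BCFFS}, and the third excludes the case without jumps.

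\begin{assumption}\label{ass}
The eigenvalues of $\N$ are simple, the measures $\mu_\nu$ are pairwise distinct, and $[H,\N]\ne0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and $T\ge1$, and let $\n$ be any window estimator.
\begin{enumerate}[(a)]
\item We have
\[
\sup_\rho\,\dist_\rho(X^\eps)\asymp\min\{1,\delta\}.
\]
Moreover, for all $\rho$ and $n$, the laws of $(M_j)_{0\le j\le n}$ and $(Y_{jh})_{0\le j\le n}$ differ by at most $C(1+nh)\delta$ in total variation.
\item There is a constant $h_0>0$ such that, if $h\le h_0$, $t\ge2|\log\eps|/g$ and $\n$ is reversible, then
\[
\sup_\rho\,\E^\eps_\rho\big\|\rho_t-P_{\n_t}\big\|_2\asymp\eps+h+p .
\]
\end{enumerate}
\end{theorem}

For the MLE and $T=\alpha|\log\eps|$, the quantity in (b) is of order $\eps+\eps^{\alpha\beta}|\log\eps|^{-b}$. It is therefore of order $\eps$ precisely when $\alpha\ge1/\beta$.

We now let $T=T(\eps)\ge1$ and $\eps\to0$. We call $T(\eps)$ \emph{admissible} if
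\begin{equation}\label{adm}
\beta T-2|\log\eps|+(1+b)\log|\log\eps|\to+\infty\qquad\text{and}\qquad\eps^2T\to0 .
\end{equation}
For example, $T=\alpha|\log\eps|$ is admissible if and only if $\alpha\ge2/\beta$. We say that an estimator \emph{converges} if $X^\eps$ converges in law to $Y$ for every initial state.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}[(a)]
\item If $T(\eps)$ is not admissible, no window estimator converges. If it is admissible, the corrected estimator converges.
\item The MLE, with any rule for ties, converges if and only if $T(\eps)$ is admissible and $\phi\to0$. Suppose that $D(\nu\|\nu')<\infty$ whenever $\nu\sim\nu'$. Then it converges if and only if $T(\eps)$ is admissible and
\begin{equation}\label{gabriel}
\frac{D(\nu\|\kappa)}{D(\nu\|\nu')}+\frac{D(\nu'\|\kappa)}{D(\nu'\|\nu)}\ge1\qquad\text{for all }\nu\sim\nu'\text{ and }\kappa\notin\{\nu,\nu'\}.
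\end{equation}
\item If $Q$ is irreducible, then for both estimators convergence for one initial state implies convergence for all.
\item For every $\eps$ and $T$, the corrected estimator minimises $\delta$, and hence minimises $\sup_\rho\dist_\rho(X^\eps)$ up to a constant factor. There is a constant $\alpha_1$ such that, for this estimator,
\[
\sup_\rho\dist_\rho(X^\eps)\le C\eps\qquad\text{if }\alpha_1|\log\eps|\le T\le\eps^{-1}.
\]
Conversely, for small $\eps$, every process $X$ that is a function of the protocol up to some finite time satisfies $\sup_\rho\dist_\rho(X)\ge c\eps$.
\end{enumerate}
\end{theorem}

For Gaussian outcomes of equal variance, \eqref{gabriel} says that no mean lies in the open ball whose diameter joins the means of $\mu_\nu$ and $\mu_{\nu'}$. In other words, $H$ may couple only neighbours in the Gabriel graph \cite{GS}. For a counterexample to \cite[Theorem 2.3(a)]{BCFFS}, take $S=\{1,2,3\}$, $\mathcal X=\{0,1\}$, $\mu_\nu(\{1\})=\nu/4$, and any $H$ without vanishing entries. Then
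\[
D(1\|3)=D(3\|1)=\tfrac12\log3>0.54,\qquad D(1\|2)=D(3\|2)=\tfrac34\log3-\log2<0.14 .
\]
Thus \eqref{gabriel} fails, and the MLE converges for no initial state and no choice of $T(\eps)$.

The last theorem describes the estimates also when they do not converge. Put
\[
w_{\nu\nu}(\kappa):=\P_\nu(\n=\kappa),\qquad w_{\nu\nu'}(\kappa):=\frac{\E[|B_T^{\nu\nu'}|^2;\n=\kappa]}{\E|B_T^{\nu\nu'}|^2}\quad(\nu\ne\nu').
\]
Given $Y$, let $M'_0,M'_1,\dots$ be independent, with $M_j'$ distributed according to $w_{Y_{jh}Y_{(j+1)h}}$.

\begin{theorem}\label{thm:law}
Let $T\geq1$ and $h\le1$. For every window estimator and every initial state, the laws of $(M_j)_{j\le1/h}$ and $(M_j')_{j\le1/h}$ differ by at most $C(T^{-1}+\sqrt h+\sqrt p)$ in total variation.
\end{theorem}

For the MLE this error vanishes whenever $T\to\infty$ and $h\to0$, hence also at and below the threshold \eqref{adm}.

\subsection{Plan of the proof}
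Everything is reduced to the behaviour of the estimator on two consecutive windows. There are two analytic inputs. The first is that coherences stay of order $\eps$ along the trajectory, and not only in the averaged state (Subsect.~\ref{ss:avg}). The second is an expansion of the wave function $K_t\ket\nu$ in $L^2(\P)$, whose effective parameter is $\eps\sqrt t$ (Subsect.~\ref{ss:comp}). The expansion shows that the estimate changes twice in a row with probability of order $h\delta$, up to the terms $h\eps$ and $h^2$.

For the upper bound we deduce that $(M_j)$ is close in total variation to \emph{some} Markov chain. We then identify its transition matrix by comparing a high power of it with the Lindblad evolution. For the lower bound we use that $Y$ rarely jumps twice in a short time, whereas $(M_j)$ has about $1/h$ opportunities to do so. The term $\eps$ arises because coherences of the initial state influence the protocol to first order.

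Theorem \ref{thm:threshold} then follows by evaluating $p$ and $\phi$. Theorem \ref{thm:law} rests on the observation that, once the initial coherences have decayed, a projective measurement of $\N$ changes the law of the estimates by $O(\eps^2)$ only.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:threshold} and \ref{thm:law}}\label{sec:proofs}

\subsection{Decoherence and the averaged dynamics}\label{ss:avg}
For a state $\sigma$ let $\Delta(\sigma):=\sum_{\nu\ne\nu'}(\sigma_{\nu\nu}\sigma_{\nu'\nu'})^{1/2}$. This quantity dominates $\sum_{\nu\ne\nu'}|\sigma_{\nu\nu'}|$. It is a known Lyapunov function for non-demolition measurements \cite{CSR,BGP}.

\begin{lemma}\label{lem:dec}
For all $t\ge0$, all diagonal $G$ with $0\le G\le\id$, and $\nu\ne\nu'$,
\begin{align}
\E^\eps_\rho\Delta(\rho_t)&\le e^{-gt}\Delta(\rho)+C\eps,\label{dec1}\\
\E\big|(K_t^*GK_t)_{\nu\nu'}\big|&\le C\eps.\label{dec2}
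\end{align}
\end{lemma}

\begin{proof}
Let $u_\nu(t)=\|P_\nu K_t\rho^{1/2}\|_2$ and $z(t)=\|K_t\rho^{1/2}\|_2^2$. Then $\E z(t)=1$, and the left side of \eqref{dec1} is $\sum_{\nu\ne\nu'}\E[u_\nu u_{\nu'}(t)]$. At a measurement, $u_\nu u_{\nu'}$ is multiplied by $|v_\nu v_{\nu'}|(\xi_j)$. Between measurements it is Lipschitz with constant $2\eps\|H\|z$. With $R(s,t)=\prod_{s<t_j\le t}|v_\nu v_{\nu'}|(\xi_j)$ we get
\[
u_\nu u_{\nu'}(t)\le R(0,t)\,u_\nu u_{\nu'}(0)+2\eps\|H\|\int_0^tR(s,t)z(s)\,ds .
\]
Now $R(s,t)$ is independent of $z(s)$, and its mean is at most $e^{-g(t-s)}$ by \eqref{poisson}. This proves \eqref{dec1}.

For \eqref{dec2} we apply the same argument to $|(K_{t,s}^*GK_{t,s})_{\nu\nu'}|$, with $s$ decreasing from $t$ to $0$. This function vanishes at $s=t$ and acquires the same factors at the measurements. In between it is Lipschitz with constant $2\eps\|H\|\tr K_{t,s}^*K_{t,s}$, and the trace has mean $d$.
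\end{proof}

The next lemma is a form of \cite[Lemma 3.2]{BCFFS}. We include a short proof.

\begin{lemma}\label{lem:avg}
If $\eps^2t\le1$, then $|(e^{t\lin}P_\kappa)_{\nu\nu}-e^{\eps^2tQ}(\kappa,\nu)|\le C\eps$.
\end{lemma}

\begin{proof}
Let $r=e^{t\lin}P_\kappa$. Its off-diagonal entries are $O(\eps)$ by \eqref{dec1}. Hence \eqref{lin} gives, for $\nu'\neq\nu$,
\[
\dot r_{\nu\nu}=2\eps\sum_{\nu'\ne\nu}\Im(H_{\nu\nu'}r_{\nu'\nu}),\qquad
\dot r_{\nu'\nu}=-\lambda_{\nu'\nu}r_{\nu'\nu}-i\eps H_{\nu'\nu}(r_{\nu\nu}-r_{\nu'\nu'})+O(\eps^2).
\]
Put $x_\nu=r_{\nu\nu}+2\eps\sum_{\nu'\ne\nu}\Im(H_{\nu\nu'}r_{\nu'\nu}/\lambda_{\nu'\nu})=r_{\nu\nu}+O(\eps^2)$. Then $\dot x=\eps^2Qx+O(\eps^3)$, and we integrate this equation.
\end{proof}

We also record the first-order Duhamel formula for \eqref{lin}. For $\nu\ne\nu'$ and fixed $L$, both $(e^{L\lin}P_\nu)_{\nu'\nu}$ and $(e^{L\lin}\ket{\nu'}\bra\nu)_{\nu\nu}$ have modulus
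\begin{equation}\label{first}
\eps|H_{\nu\nu'}|\,\Big|\frac{1-e^{-\lambda_{\nu'\nu}L}}{\lambda_{\nu'\nu}}\Big|+O_L(\eps^2).
\end{equation}
Since $|\lambda_{\nu'\nu}|\le2$, the main term is at least $\frac12\eps|H_{\nu\nu'}|(1-e^{-gL})$.

\subsection{Comparison with the non-demolition dynamics}\label{ss:comp}
Fix $\nu\ne\nu'$ and abbreviate $A_s=A^{\nu\nu'}_{t,s}$. By \eqref{poisson}, for $s\le u\le t$,
\begin{equation}\label{corr}
\E[A_u\overline{A_s}]=e^{-\lambda_{\nu\nu'}(u-s)},\qquad\E|A_uA_s|\le e^{-g(u-s)}.
\end{equation}
It follows that $\E|B_t^{\nu\nu'}|^2=2t\Re(1/\lambda_{\nu\nu'})+O(1)$. As this expectation is positive and continuous in $t>0$, it is $\asymp t$ for $t\ge1$. Moreover, if $E\in\F_t$ and $\P^{\nu\nu'}_s(E)\le\eta$ for all $s$ in an interval $J\subset[0,t]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{rare}
\E\Big[\Big|\int_JA_s\,ds\Big|^2;E\Big]\le\int_J\int_J\min\{\eta,e^{-g|u-s|}\}\,ds\,du\le Ct\sqrt\eta .
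\end{equation}

\begin{lemma}\label{lem:dyson}
For all $t\geq0$ we have $K_t\ket\nu=\Psi^{(0)}+\Psi^{(1)}+\Psi'$, where $\E\|\Psi'\|^2\le C\eps^4t^2$, the vector $\Psi^{(0)}$ is a multiple of $\ket\nu$ with $\|\Psi^{(0)}\|^2=\prod_{t_j\le t}f_\nu(\xi_j)$, and $\Psi^{(1)}$ is orthogonal to $\ket\nu$ and satisfies
\begin{equation}\label{psi1}
\E\Big|\,|\langle\nu'|\Psi^{(1)}\rangle|^2-\eps^2|H_{\nu'\nu}|^2|B_t^{\nu\nu'}|^2\Big|\le C\eps^3t\qquad(\nu'\ne\nu).
\end{equation}
\end{lemma}

\begin{proof}
We expand $K_t\ket\nu=\sum_{k\ge0}\Psi^{(k)}$ in powers of the off-diagonal part of $H$; the series converges for each protocol. The term $\Psi^{(k)}$ is a sum, over sequences $\nu=\nu_0\sim\nu_1\sim\dots\sim\nu_k$, of the vectors
\[
(-i\eps)^k\prod_{l=1}^kH_{\nu_l\nu_{l-1}}\int_{0<s_1<\dots<s_k<t}e^{-i\eps\int_0^tH_{\gamma(u)\gamma(u)}du}\,A^\gamma\,ds\ \ket{\nu_k}.
\]
Here $\gamma$ is the path that jumps from $\nu_{l-1}$ to $\nu_l$ at time $s_l$, and $A^\gamma=\prod_{t_j\le t}v_{\gamma(t_j)}(\xi_j)$.

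Consider two paths $\gamma,\gamma'$ belonging to the same sequence. By \eqref{poisson}, $\E|A^\gamma A^{\gamma'}|\le\exp(-g|\{\gamma\ne\gamma'\}|)$. Their $2k$ jump times can be interlaced in at most $4^k$ ways, and they cut $[0,t]$ into $2k+1$ intervals. At each cut exactly one path changes its value, so the paths disagree on at least one of any two adjacent intervals. Hence they disagree on at least $k$ of the first $2k$ intervals. We use the lengths of these $2k$ intervals as integration variables. Then $k$ of them contribute at most $g^{-k}$, and the others at most $t^k/k!$. Therefore
\[
\E\|\Psi^{(k)}\|^2\le(C\eps^2t)^k/k! .
\]
For $\eps^2t\le1$ we sum the $L^2$-norms over $k\ge2$ to bound $\Psi'$. For $\eps^2t>1$ the bound follows from $\Psi'=K_t\ket\nu-\Psi^{(0)}-\Psi^{(1)}$.

Finally, with $\vartheta=H_{\nu\nu}-H_{\nu'\nu'}$, the left side of \eqref{psi1} is at most
\[
C\eps^2\int_0^t\int_0^t|e^{i\eps\vartheta(u-s)}-1|\,e^{-g|u-s|}\,ds\,du\le C\eps^3t.\qedhere
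\]
\end{proof}

For $E\in\F_t$ define
\[
W_\nu(E):=\P_\nu(E)+\eps^2\sum_{\nu':\,\nu'\sim\nu}|H_{\nu'\nu}|^2\,\E[|B_t^{\nu\nu'}|^2;E].
\]
Since $\P^\eps_{P_\nu}(E)=\E[\|K_t\ket\nu\|^2;E]$, Lemma \ref{lem:dyson} implies that
\begin{equation}\label{W}
\tfrac12W_\nu(E)-C(\eps^3t+\eps^4t^2)\le\P^\eps_{P_\nu}(E)\le2W_\nu(E)+C(\eps^3t+\eps^4t^2).
\end{equation}
In particular
\begin{equation}\label{crude}
\P^\eps_{P_\nu}(E)\le2\P_\nu(E)+C\eps^2t,\qquad\P_\nu(E)\le2\P^\eps_{P_\nu}(E)+C\eps^2t ;
\end{equation}
these two bounds are trivial if $\eps^2t>1$. We apply this to one and two windows. Let
\[
\omega_\nu:=\P^\eps_{P_\nu}(\nu\ne M_0\ne M_1),\qquad\omega:=\sum_\nu\omega_\nu .
\]

\begin{lemma}\label{lem:two}
We have
\begin{equation}\label{Fbounds}
\|F(M_0=\nu)-P_\nu\|\le C(\eps+h+p),\qquad\|F(M_0\ne M_1)\|\le C(h+p).
\end{equation}
If $p\le1/2$, then
\begin{equation}\label{omega}
\omega+h(\eps+h)\asymp h\delta .
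\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of both matrices in \eqref{Fbounds} are controlled by \eqref{crude}. The off-diagonal entries of the first are $O(\eps)$ by \eqref{dec2}, and the second matrix is positive.

Let $E=\{\nu\ne M_0\ne M_1\}$ and $t=2T$. The two windows are independent under $\P_\nu$, so $\frac12\P_\nu(M_0\ne\nu)\le\P_\nu(E)\le\P_\nu(M_0\ne\nu)$. For $\nu'\sim\nu$ write $B^{\nu\nu'}_{2T}=B'+B''$, where $B'$ and $B''$ are the integrals over $s\le T$ and $s\geq T$. Put $E'=\{M_0\notin\{\nu,\nu'\}\}$. The events $E$ and $E'$ coincide on $\{M_1=\nu'\}$. Hence $\P_s^{\nu\nu'}(E\triangle E')\le p$ for $s\le T$. For $s\ge T$ we have $\P^{\nu\nu'}_s(E)\le\P_\nu(M_0\neq\nu)\le p$. By \eqref{rare},
\[
\E\big|1_EB_{2T}^{\nu\nu'}-1_{E'}B'\big|^2\le CT\sqrt p .
\]
Integrating out the second window gives $\E[|B'|^2;E']=\E[|B_T^{\nu\nu'}|^2;E']$. We insert these facts into \eqref{W} and sum over $\nu$:
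\[
c(p+h\phi)-Ch(\eps+h+\sqrt p)\le\omega\le C(p+h\phi)+Ch(\eps+h+\sqrt p).
\]
Since $h\sqrt p\le\eta p+h^2/\eta$ for every $\eta>0$, and $h\delta=h\eps+h^2+p+h\phi$, this proves \eqref{omega}.
\end{proof}

\subsection{Proof of part (a) of Theorem \ref{thm:main}: the upper bounds}
We may assume that $\delta$ is smaller than a suitable constant. Note that $p\le h\delta$. Define a stochastic matrix $\tilde\Gamma$ by
\[
\tilde\Gamma(\nu,\nu'):=\P^\eps_{P_\nu}(M_0=\nu,M_1=\nu')\qquad(\nu\ne\nu'),
\]
the diagonal being fixed by normalisation. Let $\nu\ne\nu'$ and $F'=F(M_0=\nu,M_1=\nu')$. By \eqref{Fbounds}, $\|F'\|\le Ch$, and so $\tilde\Gamma(\nu,\nu')=F'_{\nu\nu}\le Ch$. For $\kappa\ne\nu$ we have $F'_{\kappa\kappa}\le\omega_\kappa\le Ch\delta$ by \eqref{omega}. Together with the first bound in \eqref{Fbounds}, this gives, for every state $\sigma$,
\begin{equation}\label{onestep}
\big|\tr(\sigma F')-\tilde\Gamma(\nu,\nu')\tr(\sigma F(M_0=\nu))\big|\le Ch(\delta+\Delta(\sigma)).
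\end{equation}
Let $\pi(\kappa_0,\dots,\kappa_j)$ be the law of $(M_0,\dots,M_j)$ under $\P_\rho^\eps$. We condition on $\F_{jT}$ and use \eqref{onestep} with $\sigma=\rho_{jT}$, followed by \eqref{dec1}. The result is
\[
\sum_{\kappa_0,\dots,\kappa_{j+1}}\big|\pi(\kappa_0,\dots,\kappa_{j+1})-\pi(\kappa_0,\dots,\kappa_j)\tilde\Gamma(\kappa_j,\kappa_{j+1})\big|\le Ch(\delta+e^{-gjT}).
\]
(By normalisation, the terms with $\kappa_{j+1}=\kappa_j$ contribute no more than the others.) Also $\pi(\kappa_0)=\rho_{\kappa_0\kappa_0}+O(\delta)$. By induction on $n$, the law of $(M_j)_{j\le n}$ is within
\begin{equation}\label{tv}
C(1+nh)\delta
\end{equation}
in total variation of the Markov chain with initial law $(\rho_{\nu\nu})_\nu$ and transition matrix $\tilde\Gamma$.

Next we compare $\tilde\Gamma$ with $\Gamma:=e^{hQ}$. Let $|\cdot|$ denote the maximal absolute row sum of a matrix. Choose a constant $C_1\ge1$ such that $|\tilde\Gamma-\id|\le C_1h$ and $|\Gamma-\id|\le C_1h$, and let $m=\lfloor1/(4C_1h)\rfloor\asymp1/h$. By \eqref{tv}, $\P^\eps_{P_\kappa}(M_m=\nu)=\tilde\Gamma^m(\kappa,\nu)+O(\delta)$. By \eqref{Fbounds} and Lemma \ref{lem:avg}, the same probability equals
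\[
\tr\big((e^{mT\lin}P_\kappa)F(M_0=\nu)\big)=\Gamma^m(\kappa,\nu)+O(\delta).
\]
Thus $|\tilde\Gamma^m-\Gamma^m|\le C\delta$. On the other hand,
\[
\tilde\Gamma^m-\Gamma^m=\sum_{l=0}^{m-1}\tilde\Gamma^l(\tilde\Gamma-\Gamma)\Gamma^{m-1-l},
\]
and each summand differs from $\tilde\Gamma-\Gamma$ by at most $mC_1h|\tilde\Gamma-\Gamma|\le\frac14|\tilde\Gamma-\Gamma|$. It follows that $|\tilde\Gamma-\Gamma|\le C\delta/m\le Ch\delta$. Hence \eqref{tv} remains valid with $\Gamma$ in place of $\tilde\Gamma$, which is the claimed bound in total variation.

We can now couple the processes so that $X_s^\eps=Y_{h\lfloor s/h\rfloor}$ on $[0,1]$, except with probability $C\delta$. Outside an event of probability $Ch$, the chain $Y$ has no jump in $[1-h,1]$ and no two jumps within time $h$ of each other. In that case $d_{\rm S}(Y_{h\lfloor\cdot/h\rfloor},Y)\le h$. Therefore $\dist_\rho(X^\eps)\le C\delta$.\qed

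\subsection{Proof of part (a) of Theorem \ref{thm:main}: the lower bound}

\begin{lemma}\label{lem:lower}
Let $\rho$ be a state with $q:=\min_\nu\Pr(Y_{1/2}=\nu)>0$. There is $r_0>0$ with the following property. If $\dist_\rho(X^\eps)<r\le r_0$, then $h+e^{-T}\le Cr$. If in addition $p\le r_0$, then $\delta\le C(r+\eps)$. Here and in the proof, constants may depend on $q$.
\end{lemma}

\begin{proof}
Fix a coupling with $\Pr(d_{\rm S}(X^\eps,Y)>r)\le r$. The first jump of $Y$ after time $1/2$ has a density at least $c$ on $[1/2,1]$. The points of $[1/2,1]$ at distance more than $\min\{h,1\}/12$ from $h\mathbb Z$ have measure at least $1/12$. Since $X^\eps$ jumps only on $h\mathbb Z$, we obtain $h\le12r$ if $r_0$ is small. In particular $\eps\le\sqrt h$ is small.

Let $J$ be the set of even $j$ with $jh\in[5/8,7/8]$; it has at least $c/h$ elements. For each $\nu$, the chain $Y$ equals $\nu$ throughout $[1/2,1]$ with probability at least $c$. Hence
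\begin{equation}\label{stay}
\P^\eps_\rho(M_{j-1}=M_j=\nu\text{ for all }j\in J)\ge c-r\geq c/2.
\end{equation}
Take $\nu$ different from the value of $\n$ on a window without measurements. Then \eqref{stay} implies $(1-e^{-T})^{|J|}\ge c/2$, and so $e^{-T}\le Ch$.

Now assume that $p\le r_0$. Let $E_j=\{M_{j-1}\ne M_j\ne M_{j+1}\}$ for $1\le j\le1/h-1$. If some $E_j$ occurs and $d_{\rm S}(X^\eps,Y)\le r$, then $Y$ has two jumps within time $h+2r$. Therefore
\begin{equation}\label{union}
\P^\eps_\rho\Big(\bigcup_jE_j\Big)\le Cr .
\end{equation}
For $j\in J$ let $G_j$ be the event that no $E_l$ with $l\le j-2$ occurs, and let $G_{j,\nu}=G_j\cap\{M_{j-1}=\nu\}\in\F_{jT}$. By \eqref{Fbounds}, \eqref{stay} and \eqref{union},
\[
\E_\rho^\eps[(\rho_{jT})_{\nu\nu};G_{j,\nu}]\ge\P^\eps_\rho(G_{j,\nu}\cap\{M_j=\nu\})-C(\eps+h+p)\ge c ,
\]
provided that $r_0$ is small. The positive matrix $F''=F(\nu\ne M_0\ne M_1)$ has norm at most $C(h+p)$, and $F''_{\nu\nu}=\omega_\nu$. Thus $\tr(\sigma F'')\ge\sigma_{\nu\nu}\omega_\nu-C(h+p)\Delta(\sigma)$ for every state $\sigma$. Since $jT\ge\eps^{-2}/2$, we have $\E^\eps_\rho\Delta(\rho_{jT})\le C\eps$. The Markov property now gives
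\[
\P^\eps_\rho(G_j\cap E_j)\ge c\,\omega-C\eps(h+p).
\]
The events $G_j\cap E_j$, $j\in J$, are disjoint. Comparing with \eqref{union}, we find $\omega/h\le C(r+\eps+\eps p/h)$. By \eqref{omega}, $\delta\le C(r+\eps)+C\eps\delta$, and the last term can be absorbed.
\end{proof}

\begin{lemma}\label{lem:universal}
There is $\eps_0>0$ such that $\|F(E)-P_\nu\|\ge c\eps$ for all $\eps\le\eps_0$, all $t<\infty$, all $E\in\F_t$, and every $\nu$ that has a neighbour $\nu'\sim\nu$.
\end{lemma}

\begin{proof}
We may assume that $\|F(E)-P_\nu\|\le\eps$. Let $L\ge1$ be fixed; without loss of generality $t\ge L$. Put $K=K_L$ and $G=K_{t,L}^*K_{t,L}$. These are independent, $\E G=\id$, and $F(E)=\E[K^*GK;E]$. Let $\tilde F=\E[K^*(\mathcal PG)K;E]$. For $\kappa\ne\kappa'$ we have $\E|G_{\kappa\kappa'}|\le C\eps$ by \eqref{dec2}. Inequality \eqref{dec1}, applied to $\rho=\id/d$, gives $\E[\|P_\kappa K\|_2\|P_{\kappa'}K\|_2]\le C(e^{-gL}+\eps)$. Hence
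\begin{equation}\label{Ftilde}
\|F(E)-\tilde F\|\le C\eps(e^{-gL}+\eps).
\end{equation}
Write $\tilde F=\Pi+R_+-R_-$, where $\Pi=\E[K^*P_\nu K]$ and
\[
R_+=\sum_{\kappa\ne\nu}\E[G_{\kappa\kappa}K^*P_\kappa K;E],\qquad R_-=\E[G_{\nu\nu}K^*P_\nu K;E^c].
\]
Both $R_+$ and $R_-$ are positive. The first is dominated by $\tilde F$ and by $\id-\Pi$, and the second by $\id-\tilde F$ and by $\Pi$. By Lemma \ref{lem:dyson}, $1-\Pi_{\nu\nu}$ and $\Pi_{\nu'\nu'}$ are $O_L(\eps^2)$. By our assumption and \eqref{Ftilde}, $1-\tilde F_{\nu\nu}$ and $\tilde F_{\nu'\nu'}$ are $O(\eps)$. As $|R_{\nu\nu'}|^2\le R_{\nu\nu}R_{\nu'\nu'}$ for positive $R$, we get $(R_\pm)_{\nu\nu'}=O_L(\eps^{3/2})$. Finally $\Pi_{\nu\nu'}=(e^{L\lin}\ket{\nu'}\bra\nu)_{\nu\nu}$, so that \eqref{first} yields
\[
|F(E)_{\nu\nu'}|\ge\eps\big(\tfrac12|H_{\nu\nu'}|-Ce^{-gL}-O_L(\sqrt\eps)\big).
\]
We choose first $L$ large and then $\eps_0$ small.
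\end{proof}

Let $X$ be any process that is a function of the protocol up to a finite time. Paths at distance less than one have the same initial value, so $|\tr\rho(F(X_0=\nu)-P_\nu)|\le\dist_\rho(X)$. Lemma \ref{lem:universal} therefore shows that
\begin{equation}\label{univ}
\sup_\rho\dist_\rho(X)\ge c\eps\qquad(\eps\le\eps_0).
\end{equation}

To conclude, let $\eta$ be the maximum of $\dist_\rho(X^\eps)$ over the states $\id/d$ and $P_\nu$, $\nu\in S$. We claim that
\begin{equation}\label{finite}
\min\{1,\delta\}\le C(\eta+\eps).
\end{equation}
We may assume that $\eta$ is small. For $\rho=\id/d$ we have $q=1/d$, because $Q$ is symmetric. So Lemma \ref{lem:lower} gives $h\le C\eta$. Since $\P^\eps_{P_\nu}(M_0\ne\nu)\le\eta$, \eqref{crude} gives $p\le C\eta\le r_0$. The second part of Lemma \ref{lem:lower} then proves \eqref{finite}. If $\eta$ is small, then $\eps^2\le h\le C\eta$ forces $\eps\le\eps_0$. Thus \eqref{univ} and \eqref{finite} together give the lower bound.\qed

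\subsection{Proof of part (b) of Theorem \ref{thm:main}}
Let $Z_u$ be the smallest maximiser of $\nu\mapsto(\rho_u)_{\nu\nu}$. For $\kappa\ne Z_u$ we have $(\rho_u)_{\kappa\kappa}\le((\rho_u)_{\kappa\kappa}(\rho_u)_{Z_uZ_u})^{1/2}$, whence $\|\rho_u-P_{Z_u}\|_2\le C\Delta(\rho_u)$. By \eqref{dec1},
\begin{equation}\label{loc}
\E^\eps_\rho\|\rho_u-P_{Z_u}\|_2\le C\eps\qquad(u\ge|\log\eps|/g).
\end{equation}
Let $p^\eps_\nu=\P^\eps_{P_\nu}(M_0\ne\nu)$. The Markov property and \eqref{loc} give
\begin{equation}\label{bformula}
\E^\eps_\rho\|\rho_t-P_{\n_t}\|_2=\sqrt2\,\sum_\nu\P^\eps_\rho(Z_t=\nu)\,p_\nu^\eps+O(\eps).
\end{equation}
Since $p_\nu^\eps\le C(p+h)$, the upper bound follows.

For the lower bound take $\rho=\id/d$. This state is invariant under $e^{u\lin}$, so $\P_\rho^\eps(Z_u=\nu)=1/d+O(\eps)$ for the times $u$ in \eqref{loc}. Fix a pair $\nu\sim\nu'$. By reversibility,
\[
\E[|B_T^{\nu\nu'}|^2;M_0\ne\nu]+\E[|B_T^{\nu'\nu}|^2;M_0\ne\nu']\ge\E|B_T^{\nu\nu'}|^2\ge cT .
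\]
Hence \eqref{W} gives $\sum_\kappa p^\eps_\kappa\ge c(p+h)$ if $h_0$ is small. So \eqref{bformula} is at least $c(p+h)-C\eps$.

It remains to show that \eqref{bformula} is also at least $c\eps$. Fix $L$ and let $u=t-L$. If $h_0$, and with it $\eps$, is small enough, \eqref{loc} applies at time $u$. With $R=\rho_u-P_{Z_u}$ we have $(e^{L\lin}R)_{\nu'\nu}=e^{-\lambda_{\nu'\nu}L}R_{\nu'\nu}+O_L(\eps)\|R\|_2$. We condition on $\F_u$ and use \eqref{first}:
\[
\E^\eps_\rho|(\rho_t)_{\nu'\nu}|\ge\E^\eps_\rho\big[|(e^{L\lin}\rho_u)_{\nu'\nu}|;Z_u=\nu\big]\ge\eps\Big(\frac{|H_{\nu\nu'}|}{2d}-Ce^{-gL}-O_L(\eps)\Big).
\]
For large $L$ and small $\eps$ this is at least $c\eps$. Since $P_{\n_t}$ is diagonal, the left side is a lower bound for \eqref{bformula}.\qed

\subsection{Proof of Theorem \ref{thm:threshold}}
By Theorem \ref{thm:main}(a) and \eqref{finite}, an estimator converges if and only if $\delta\to0$. By \eqref{pml}, $\pml/h\to0$ if and only if $\beta T+(1+b)\log T-2|\log\eps|\to+\infty$. This expression has derivative between $\beta$ and $\beta+2$ in $T\geq1$. It is bounded at $T=\beta^{-1}(2|\log\eps|-(1+b)\log|\log\eps|)$. Consequently $T(\eps)$ is admissible if and only if $h+\pml/h\to0$.

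\medskip\noindent\emph{Parts (a) and (d).} Every estimator has $\delta\ge h+\pml/h$, which proves necessity in (a). Next,
\[
p+h\phi=\E\Big[\sum_\nu\Lambda_\nu+\eps^2\sum_{\nu\sim\nu'}|B_T^{\nu\nu'}|^2-\Lambda^*_{\n}\Big].
\]
So the corrected estimator minimises $\delta$. Comparing it with the estimator of Lemma \ref{lem:vote}, we find that it satisfies
\begin{equation}\label{deltastar}
\delta\le\eps+h+C\Big(\frac{\pml}h+e^{-cT}\Big).
\end{equation}
This proves sufficiency in (a). It also gives $\delta\le C\eps$ for $\alpha_1|\log\eps|\le T\le\eps^{-1}$ if $\alpha_1$ is large. The last claim of (d) is \eqref{univ}.

\medskip\noindent\emph{Part (b).} The first claim is now clear. For the second we compute the limit of $\phi$ as $T\to\infty$. Fix $\nu\sim\nu'$, let $E=\{\n\notin\{\nu,\nu'\}\}$ and write $A_s=A^{\nu\nu'}_{T,s}$. For $0<\theta<1$ put
\[
I_\theta(\kappa)=\theta D(\nu\|\kappa)+(1-\theta)D(\nu'\|\kappa).
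\]
By the law of large numbers, $T^{-1}\log(\Lambda_\kappa/|A_{\theta T}|^2)\to-I_\theta(\kappa)$ in $\P^{\nu\nu'}_{\theta T}$-probability. This includes the case $I_\theta(\kappa)=\infty$, because the positive parts of the log-likelihood ratios are integrable. For $\kappa\notin\{\nu,\nu'\}$ consider
\[
\theta\mapsto I_\theta(\kappa)-\min\{(1-\theta)D(\nu'\|\nu),\ \theta D(\nu\|\nu')\},
\]
in which the minimum equals $\min\{I_\theta(\nu),I_\theta(\nu')\}$. Unless it is identically infinite, this function is positive at $\theta=0$ and $\theta=1$, and affine on either side of $\theta_*=D(\nu'\|\nu)/(D(\nu\|\nu')+D(\nu'\|\nu))$. So it has at most two zeros. It takes negative values if and only if it is negative at $\theta_*$, which means that the inequality in \eqref{gabriel} fails.

Let $\Theta$ be the open set of $\theta$ at which one of these functions is negative. For all but finitely many $\theta$ we have $\P^{\nu\nu'}_{\theta T}(E)\to1_\Theta(\theta)$. Now
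\[
\frac1T\E[|B_T^{\nu\nu'}|^2;E]=\int_0^1d\theta\int_{-\theta T}^{(1-\theta)T}dr\ \E[A_{\theta T+r}\overline{A_{\theta T}};E].
\]
The integrand is bounded by $e^{-g|r|}$. By the Cauchy--Schwarz inequality it is also bounded by $\P^{\nu\nu'}_{\theta T}(E)^{1/2}$, and it differs from $\E[A_{\theta T+r}\overline{A_{\theta T}}]$ by at most $\P^{\nu\nu'}_{\theta T}(E^c)^{1/2}$. By \eqref{corr} and dominated convergence, the integral tends to $2|\Theta|\Re(1/\lambda_{\nu\nu'})$. Hence $\phi$ has a limit, which vanishes if and only if \eqref{gabriel} holds.

\medskip\noindent\emph{Part (c).} If $Q$ is irreducible, then $q>0$ for every $\rho$. Suppose that $\dist_\rho(X^\eps)\to0$ for one $\rho$. By Lemma \ref{lem:lower}, $h\to0$ and $T\to\infty$. It follows that $p\to0$; for the corrected estimator we use $p\le h\delta$ and \eqref{deltastar}. The second part of Lemma \ref{lem:lower} then gives $\delta\to0$.\qed

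\subsection{Proof of Theorem \ref{thm:law}}
Let $n=\lfloor1/h\rfloor$ and $\mathcal T_\kappa X=\E[K_TXK_T^*;\n=\kappa]$. For $0\le j\le n+1$ define
\[
\pi_j(\kappa_0,\dots,\kappa_n)=\tr\big[(\mathcal T_{\kappa_n}\mathcal P)\cdots(\mathcal T_{\kappa_j}\mathcal P)\,\mathcal T_{\kappa_{j-1}}\cdots\mathcal T_{\kappa_0}\rho\big].
\]
Then $\pi_{n+1}$ is the law of $(M_j)_{j\le n}$. In the difference $\pi_{j+1}-\pi_j$, only the off-diagonal part of $\mathcal T_{\kappa_{j-1}}\cdots\mathcal T_{\kappa_0}\rho$ enters $\mathcal T_{\kappa_j}$, and only the diagonal part of the result is retained. The subsequent steps do not increase the $\ell^1$-norm. By Lemma \ref{lem:dec},
\[
\|\pi_{j+1}-\pi_j\|_1\le\E^\eps_\rho\Delta(\rho_{jT})\,\max_{\nu\ne\nu'}\sum_{\kappa}\E|(K_T^*P_\kappa K_T)_{\nu\nu'}|\le C\eps(e^{-gjT}+\eps).
\]
Summing over $j$ gives $\|\pi_{n+1}-\pi_0\|_1\le C(\eps+T^{-1})$.

The measure $\pi_0$ is the output law of a hidden Markov chain with initial law $(\rho_{\nu\nu})_\nu$. This chain moves from $\nu$ to $\nu'$ and emits $\kappa$ with probability
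\[
k_\nu(\nu',\kappa)=\E[|(K_T)_{\nu'\nu}|^2;\n=\kappa].
\]
The sequence $(M_j')$ is generated in the same way by $k'_\nu(\nu',\kappa)=e^{hQ}(\nu,\nu')w_{\nu\nu'}(\kappa)$. For $\nu'\ne\nu$, Lemma \ref{lem:dyson} and \eqref{corr} give
\[
k_\nu(\nu',\kappa)=\eps^2|H_{\nu'\nu}|^2\E[|B_T^{\nu\nu'}|^2;\n=\kappa]+O(h^{3/2})=k'_\nu(\nu',\kappa)+O(h/T+h^{3/2}).
\]
For $\kappa\ne\nu$, Lemma \ref{lem:dyson} and the Cauchy--Schwarz inequality give $k_\nu(\nu,\kappa)=w_{\nu\nu}(\kappa)+O(h\sqrt p+h^2)$, while $k'_\nu(\nu,\kappa)=w_{\nu\nu}(\kappa)+O(hp)$. The remaining entry is fixed by normalisation. Thus $\|k_\nu-k_\nu'\|_1\le Ch(T^{-1}+\sqrt h+\sqrt p)$. There are at most $2/h$ steps, and $\eps\le\sqrt h$, so the theorem follows.\qed

\appendix
\section{Estimates for the unperturbed statistical problem}\label{app:A}
The first lemma is a version, for Poissonian samples, of the results of Chernoff \cite{Chernoff} and of Bahadur and Ranga Rao \cite{BR}. We prove it because no regularity of the densities is assumed.

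\begin{lemma}\label{lem:chernoff}
For $T\ge1$ we have $\pml(T)\asymp T^{-b}e^{-\beta T}$.
\end{lemma}

\begin{proof}
Since $\pml=\E[\sum_\nu\Lambda_\nu-\max_\nu\Lambda_\nu]$, we have $\pml\asymp\max_{\nu\ne\kappa}\E\min\{\Lambda_\nu,\Lambda_\kappa\}$. Fix a pair. Let $\tilde\mu$ be the restriction of $\mu_\nu$ to $\{f_\nu f_\kappa>0\}$, and let $\ell=\log(f_\kappa/f_\nu)$ on this set. Then $\zeta(a):=\zeta_{\nu\kappa}(a)=\int e^{a\ell}d\tilde\mu$ is continuous and convex on $[0,1]$. Let $a$ be a minimiser. A change of the intensity gives
\[
\E\min\{\Lambda_\nu,\Lambda_\kappa\}=e^{-T(1-\zeta(a))}\,\E'G(\Sigma),\qquad G(x)=\min\{e^{-ax},e^{(1-a)x}\}.
\]
Here $\Sigma=\sum_j\ell(\xi_j)$, and under $\P'$ the $\xi_j$ form a Poisson point process of intensity $Te^{a\ell}\tilde\mu$. We show that $\E'G(\Sigma)\asymp1$ if $a$ can be chosen in $\{0,1\}$, and that $\E'G(\Sigma)\asymp T^{-1/2}$ otherwise. As $e^{-T}\le\E'G(\Sigma)\le1$, only large $T$ matter.

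In the first case we may take $a=0$, by symmetry. It suffices to bound $\P'(\Sigma\ge0)$ from below, which is trivial if $\ell=0$ almost everywhere. Otherwise $\psi(u)=\zeta(u)-\zeta(0)$ is strictly convex and positive for $u>0$. By monotone convergence $\ell$ is integrable with $\int\ell\,d\tilde\mu\ge0$, and
\[
\psi(u)=u\int\ell\,d\tilde\mu+\int(e^{u\ell}-1-u\ell)\,d\tilde\mu .
\]
When $u$ is doubled, the first term doubles, and the integral over $\{\ell<0\}$ grows by a factor of at most four. The integral over $\{\ell>0\}$ is either zero or $\asymp u^2$ for $u\le1/2$. Thus $\psi(2u)\le C\psi(u)$ for $u\le1/4$. For large $T$ choose $u\le1/4$ with $T\psi(u)=1$. Then
\[
e=\E'e^{u\Sigma}\le1+\P'(\Sigma>0)^{1/2}e^{T\psi(2u)/2},
\]
and so $\P'(\Sigma>0)\ge c$.

In the second case $\zeta'(a)=0$ and $0<\zeta''(a)<\infty$. The characteristic function of $\Sigma$ is $e^{T\chi(y)}$ with $\chi(y)=-\zeta''(a)y^2/2+o(y^2)$. Choose $y_0>0$ such that $\Re\chi(y)\le-\zeta''(a)y^2/4$ for $|y|\le y_0$. If $U$ is continuous and integrable, with Fourier transform supported in $[-y_0,y_0]$, then Fourier inversion and dominated convergence give
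\[
\sqrt T\,\E'U(\Sigma)\to(2\pi\zeta''(a))^{-1/2}\int U(x)\,dx .
\]
Let $U_0(x)=(\sin(y_0x/4)/x)^4$. The functions $U_-(x)=(R^2-x^2)U_0(x)$ and $U_+=G*U_0$ are of this type, and both have positive integral if $R$ is large. Moreover $cU_-\le G\le CU_+$; for the second inequality use $G(x-y)\ge e^{-|y|}G(x)$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:vote}
For every $T\ge1$ there is a window estimator with $p\le C\pml(T)$ and $\phi\le Ce^{-cT}$.
\end{lemma}

\begin{proof}
If $\nu\neq\kappa$ and $D=D(\nu\|\kappa)<\infty$, Jensen's inequality gives $\zeta_{\nu\kappa}(a)\ge e^{-D}$, and so $\beta\le1-e^{-D}<D$. We can therefore choose $\beta'$ with $\beta<\beta'<\min_{\nu\ne\kappa}D(\nu\|\kappa)$, and an integer $m\ge4$ with $\beta'(m-1)/m>\beta$.

Divide the window into $m$ equal parts. A part \emph{votes} for $\nu$ if, on this part, the likelihood of $\nu$ exceeds $e^{\beta'T/m}$ times the likelihood of each $\kappa\ne\nu$. Under $\P_\kappa$, a part votes for a given $\nu\ne\kappa$ with probability at most $e^{-\beta'T/m}$. Under $\P_\nu$, Markov's inequality and \eqref{poisson} show that it fails to vote for $\nu$ with probability at most
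\[
\sum_{\kappa\ne\nu}\exp\Big(\frac Tm\big(a\beta'-1+\zeta_{\nu\kappa}(a)\big)\Big)\qquad(0<a<1).
\]
As $a\downarrow0$, the ratio $(1-\zeta_{\nu\kappa}(a))/a$ increases to $D(\nu\|\kappa)>\beta'$. So this probability is at most $Ce^{-cT}$.

The estimator returns the MLE, unless at least $m-1$ parts vote for values different from the MLE. In that case it returns a value with the largest number of votes. Under $\P_\kappa$, an error requires that the MLE be wrong or that $m-1$ parts vote for values other than $\kappa$. By independence of the parts and Lemma \ref{lem:chernoff},
\[
p\le\pml+Ce^{-\beta'T(m-1)/m}\le C\pml .
\]
Under $\P_s^{\nu\nu'}$, except with probability $Ce^{-cT}$, at least $m-1$ parts vote for $\nu$ or $\nu'$. Then an MLE outside $\{\nu,\nu'\}$ is overruled. Whenever the MLE is overruled, the winner has at least two votes and is therefore $\nu$ or $\nu'$. Thus $\P_s^{\nu\nu'}(\n\notin\{\nu,\nu'\})\le Ce^{-cT}$ for all $s\in[0,T]$, and \eqref{rare} gives the bound on $\phi$.
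\end{proof}

\section{Notation Index}\label{app:B}
\begin{tabular}{p{8cm}l}
$S$, $P_\nu$, $\mathcal P$, $\nu\sim\nu'$, $\asymp$ & Subsect.~2.1.1\\
$v_\nu$, $f_\nu$, $\lambda_{\nu\nu'}$, $g$, $D$, $\zeta_{\nu\kappa}$, $\beta$, $b$ & Subsect.~2.1.2\\
$\P$, $K_t$, $F(E)$, $\P^\eps_\rho$, $\rho_t$, $\lin$ & Subsect.~2.1.3\\
$\P_\nu$, $\P_s^{\nu\nu'}$, $A^{\nu\nu'}_{t,s}$, $B^{\nu\nu'}_t$, $h$, $M_j$, $X^\eps$ & Subsect.~2.1.4\\
$p$, $\phi$, $\delta$, $\Lambda_\kappa$, $\Lambda^*_\kappa$, $\pml$ & Eqs.~\eqref{delta}--\eqref{pml}\\
$Y$, $Q$, $d_{\rm S}$, $\dist_\rho$ & Subsect.~2.1.5\\
$\Delta$, $W_\nu$, $\omega$ & Subsects.~\ref{ss:avg} and \ref{ss:comp}
\end{tabular}

\end{document}
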